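\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\par\medskip\noindent{\em #1}~}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\yd}{\hat y}
\newcommand{\tab}{\hspace*{1.5em}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}
#1\begin{enumerate}\setlength{\itemsep}{0pt}#2\end{enumerate}\end{minipage}}\end{center}}

\title{A Simpler Nearly Linear-Time PTAS for Explicit\\ Packing and Covering Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Koufogiannakis and Young:
a packing linear program and its covering dual, with $n$ non-zeros, $r$ rows, and $c$ columns,
can be solved to within a factor of $1+\eps$, with high probability,
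in time $O(n+(r+c)\log(n)/\eps^2)$.
Our algorithm visits the variables in a fixed order instead of sampling them,
and uses only arrays and linked lists.
The time bound holds in every execution.
The only tail bound in the analysis is one application of Markov's inequality.
\end{abstract}

\section{Introduction}

Let $M$ be a non-negative matrix, given as a list of its non-zero entries,
and let $a$ and $b$ be positive vectors.
They define the {\em packing} problem $\max\{a\cdot x : Mx\le b,\ x\ge 0\}$
and its dual, the {\em covering} problem $\min\{b\cdot z : M\tran z\ge a,\ z\ge 0\}$.

Suppose that $M$ has $r$ rows, $c$ columns, and $n$ non-zeros.
Koufogiannakis and Young \cite[Theorem~3]{KY} showed how to find,
with probability at least $1-5/(rc)$,
feasible solutions to both problems with costs within a factor of $1+\eps$ of each other
(and hence of the optimum), in time $O(n+(r+c)\log(n)/\eps^2)$.
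The point of this bound is that neither $1/\eps$ nor a logarithm multiplies $n$.

This paper proves their theorem using a different algorithm.
The result (Theorem~\ref{thm:main}) is slightly stronger,
in that the running time is bounded whatever the random choices.
The proof relies on no outside result.

\subsection{Related work}

The algorithm of \cite{KY} is a multiplicative-weights algorithm.
Following Grigoriadis and Khachiyan \cite{GK}, it couples a primal and a dual process:
each iteration draws a random row and column from distributions given by the current weights,
and increases the two corresponding variables.

We keep several ideas from \cite{KY}.
Constraints are tracked by random integer counters,
which are updated by scanning a sorted list down to one random threshold.
Satisfied covering constraints are dropped.
Progress is measured by the product of the total row weight and the total column weight.
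We also use Garg and K\"onemann's limit on the size of an increment \cite{GaK},
and Luby and Nisan's truncation of very large and very small entries \cite{LN}.
Visiting the variables in round-robin order is an idea of Fleischer \cite{F},
used also by Young \cite{Y01,Y14}.
Our potential function has a bilinear correction term;
terms of this kind are familiar from the analysis of alternating gradient and mirror descent
in games \cite{BGP,WTP}.

\paragraph{Later algorithms.}
For the more general mixed packing and covering problem,
Young \cite{Y14} obtains time $O(n\log(n)/\eps^2)$,
Chekuri and Quanrud \cite{CQ} use further sampling to reduce the term involving $n$ to $\tilde O(n/\eps)$,
and Quanrud \cite{Q} obtains nearly linear time without data structures or randomization.
For pure packing and covering, time $\tilde O(n/\eps)$ is achieved by
Allen-Zhu and Orecchia \cite{AO} (packing), by Wang, Rao, and Mahoney \cite{WRM} (covering),
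and, deterministically and in parallel, by Diakonikolas and Kornowski \cite{DK}.
In each of these bounds $n$ carries extra factors, so none implies the theorem of \cite{KY}.
The only earlier proof of that theorem that we know of is the original one.

\paragraph{Comparison to the original proof.}
Three parts of that proof have no counterpart here.
\begin{itemize}
\item {\em Sampling the variables.}
The original algorithm samples from four changing distributions in constant time per operation,
using the data structure of Matias, Vitter, and Ni \cite{MVN}, which is a substantial result in itself.
It also reweights the distribution of pairs to compensate for unequal increments,
and for this it tracks the largest remaining entry of each row.
We never sample a row or a column.
\item {\em The probabilistic analysis of the running time.}
The original proof needs tail bounds for the iterations that change no counter,
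and for the entries read needlessly from approximately sorted lists.
We bound the time by counting.
\item {\em Unbounded stopping times.}
The original proof uses Wald's equation and an Azuma-like inequality for random stopping times.
Our process has a bounded number of steps, so induction suffices.
\end{itemize}
In their place are a two-case calculation (Lemma~\ref{lem:potential})
and a step-size rule, analyzed by a telescoping sum (Lemma~\ref{lem:cost}).

\subsection{Technical roadmap}

Give row $i$ a weight $p_i$ that grows exponentially with $M_ix$,
and column $j$ a weight $q_j$ that shrinks exponentially with $M\tran_jz$.
Scale the vectors $p$ and $q$ to have the same sum $\lambda$.
Suppose we add $p$ to $z$ and add $q$ to $x$.
To first order, the rows gain total weight $\eps\,p\tran Mq$ and the columns lose the same amount.
So the product of the two totals does not increase.
This keeps $\max_i M_ix$ from getting far ahead of $\min_j M\tran_jz$,
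which is what the approximation guarantee requires.

We can afford $O(\log(n)/\eps^2)$ such {\em rounds}, each touching every variable.
The difficulty is that a weight can change greatly within one round,
so the first-order calculation is not valid.

\paragraph{Letting the dual move first.}
A round first adds $p$ to $z$, and then goes through the columns, increasing each $x_j$.
Whenever this makes some $p_i$ grow, the growth is at once added to $z_i$ too.
Thus, before $x_j$ is increased, column $j$ has already lost weight on account of the {\em current} row weights.
In expectation this loss pays for what the rows are about to gain, however large $\lambda$ is.

\paragraph{Choosing the step size.}
Since $p$ grows and $q$ shrinks during a round, the round adds more to $z$ than to $x$.
We reduce $\lambda$ in proportion to this imbalance,
and otherwise let it grow by a factor of about $1+\eps$ per round.
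The reductions make the imbalances telescope, and the growth bounds the number of rounds.

\medskip
Section~\ref{sec:round} analyzes one round.
Section~\ref{sec:full} gives the full algorithm and its approximation guarantee.
Section~\ref{sec:time} bounds the running time and completes the proof.

\subsection{Preliminaries}

Write $|v|$ for the 1-norm of $v$, $M_i$ for row $i$ of $M$, and $M\tran_j$ for column $j$.
Dividing each $M_{ij}$ by $b_ia_j$ puts the two problems in the form
\[
\max\{|x| : Mx\le \mathbf 1,\ x\ge 0\}
\qquad\text{and}\qquad
\min\{|z| : M\tran z\ge \mathbf 1,\ z\ge 0\}.
\]
A zero row is vacuous and a zero column makes the packing problem unbounded,
so we assume that the input has neither. Then $r,c\le n$. We also assume $n\ge2$.
Let $u_j=\max_i M_{ij}$, and multiply $M$ by a scalar so that
\begin{equation}\label{eq:scale}
\min_j u_j=1 .
\end{equation}
As in \cite{KY}, time is measured in operations on real numbers.
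Arithmetic, $\lfloor v\rfloor$, $\lfloor\log_2 v\rfloor$,
and drawing a uniform number from $[0,1)$ each take one step.

Let $\eta\in(0,1)$ be the allowed probability of failure.
Until Theorem~\ref{thm:main}, assume $0<\eps\le 1/50$. Define
\[
N=\big\lceil \eps^{-2}\ln(2(r+c)/\eta)\big\rceil,
\qquad\text{so that}\qquad
e^{\eps^2N}\ge 2(r+c)/\eta\ge 4
\quad\text{and}\quad N\ge 1/\eps^2 .
\]
When taking logarithms we use $\ln(1+\eps)\ge \eps/(1+\eps)$ and $\ln(1/(1-\eps))\le\eps/(1-\eps)$.

\section{One round (coupling)}\label{sec:round}

Besides $x$ and $z$, the algorithm keeps an integer counter $y_i$ for each row and $\yd_j$ for each column.
These estimate $M_ix$ and $M\tran_jz$.
The four vectors change only through the following operations,
each of which draws a fresh uniform $\beta\in[0,1)$.
\begin{itemize}
\item To {\em raise $x_j$ by $\delta$}, add $\delta$ to $x_j$,
and add $\lfloor \delta M_{ij}+\beta\rfloor$ to $y_i$ for every $i$.
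\item To {\em raise $z_i$ by $\delta$}, add $\delta$ to $z_i$,
and add $\lfloor \delta M_{ij}+\beta\rfloor$ to $\yd_j$ for every $j$.
\end{itemize}
For $\mu\ge0$, the integer $\lfloor\mu+\beta\rfloor$ equals $\lfloor\mu\rfloor+1$
with probability $\mu-\lfloor\mu\rfloor$, and equals $\lfloor\mu\rfloor$ otherwise.
So, for either choice of sign,
\begin{equation}\label{eq:round}
\E\big[(1\pm\eps)^{\lfloor\mu+\beta\rfloor}\big]
=(1\pm\eps)^{\lfloor\mu\rfloor}\big(1\pm\eps(\mu-\lfloor\mu\rfloor)\big)
\le e^{\pm\eps\mu}.
\end{equation}
Call column $j$ {\em live} if $\yd_j<N$, and {\em dead} otherwise. Define the totals
\[
P=\sum_i(1+\eps)^{y_i},\qquad Q=\sum_{j\text{ live}}(1-\eps)^{\yd_j}.
\]

A round starts from any state with $Q>0$ and is given a step size $\lambda>0$.
In this section $P$ and $Q$ denote the totals at the start of the round, and $P'$ and $Q'$ those at the end.
During the round, the {\em weights} are
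\[
p_i=\frac{\lambda}{P}\,(1+\eps)^{y_i},
\qquad
q_j=\begin{cases}\dfrac{\lambda}{Q}\,(1-\eps)^{\yd_j}&\text{if $j$ is live,}\\[6pt]
0&\text{if $j$ is dead.}\end{cases}
\]
They are always evaluated at the current counters.
Thus $|p|=|q|=\lambda$ initially, and afterwards $p$ can only grow and $q$ can only shrink.
In the procedure below, $s_j$ is the unused fraction of column $j$'s turn.

\algbox{{\bf round}$(\lambda)$}{
\item Set $s_j\gets1$ for every $j$.
\item For each row $i$: raise $z_i$ by $p_i$.
\item For each column $j$, while $s_jq_j>0$ and $|p|\le2\lambda$:
\item \tab Let $\delta=\min(s_jq_j,\,1/u_j)$. Subtract $\delta/q_j$ from $s_j$, and raise $x_j$ by $\delta$.
\item \tab For each $i$ such that $p_i$ has just grown: raise $z_i$ by the amount of that growth.
}

Let $d$ denote the vector added to $z$ so far in the round.
Lines 2 and 5 ensure that
\begin{equation}\label{eq:sync}
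d=p\quad\text{before each execution of line 4, and at the end of the round.}
\end{equation}
Let $\rho=P'/P\ge1$ and $\sigma=Q'/Q\le1$, so that the round ends with $|p|=\lambda\rho$ and $|q|=\lambda\sigma$.
Write $\Delta$ for the increase in a quantity over the round.
The first lemma collects the facts that hold in every execution.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(i)] The round ends after at most $r+c+2\Delta|y|$ raises, and $\rho\le3$.
\item[(ii)] $\Delta|z|\ge\lambda$, and $\Delta|z|-\Delta|x|\le 6\lambda(1-\sigma/\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Line 4 starts with $|p|\le 2\lambda$, and it adds at most 1 to each $y_i$ because $\delta M_{ij}\le1$.
So $|p|\le2(1+\eps)\lambda\le3\lambda$ throughout, and in particular $y$ stays bounded.
Each execution of line 4 either makes $s_j$ zero, which happens at most $c$ times,
or has $\delta=1/u_j$ and so adds 1 to $y_i$ for a row with $M_{ij}=u_j$.
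Lines 2, 4, and 5 therefore do at most $r$, $c+\Delta|y|$, and $\Delta|y|$ raises, respectively.

(ii) By (\ref{eq:sync}), $\Delta|z|=\lambda\rho\ge\lambda$.
If $\rho>2$, then $\Delta|z|\le3\lambda\le6\lambda(1-\sigma/\rho)$.
If $\rho\le2$, then each column's turn ended with $s_j=0$ or $q_j=0$.
When line 4 lowers $s_j$ by $\tau$, it adds $\tau q_j$ to $x_j$.
Since $q_j$ only shrinks, in either case $\Delta x_j$ is at least the final value of $q_j$.
So $\Delta|z|-\Delta|x|\le\lambda(\rho-\sigma)\le2\lambda(1-\sigma/\rho)$.
\end{proof}

The second lemma replaces the first-order calculation from the roadmap.

\begin{lemma}\label{lem:potential}
Given the state at the start of the round, $\E\big[\sqrt{P'Q'}\,\big]\le\sqrt{PQ}$.
\end{lemma}
\begin{proof}
We show that no raise increases, in conditional expectation, the potential
\[
\Phi=|p|+\sum_j q_j\,\big(1+\eps s_j\,M\tran_j d\big).
\]

Suppose that $z_i$ is raised by $\delta$. This leaves $p$ and $s$ unchanged.
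Fix $j$ and let $\mu=\delta M_{ij}$.
The factor in parentheses is at least 1 and increases by $\eps s_j\mu\le\eps\mu$,
so it is multiplied by at most $e^{\eps\mu}$.
The weight $q_j$ is multiplied by at most $(1-\eps)^{\lfloor\mu+\beta\rfloor}$,
which by (\ref{eq:round}) has expectation at most $e^{-\eps\mu}$.
So the $j$th term does not increase in expectation.

Suppose that $x_j$ is raised by $\delta$, in line 4. This leaves $q$ and $d$ unchanged.
Each $p_i$ gains $\eps p_i$ with probability $\delta M_{ij}$ and is otherwise unchanged,
so $|p|$ gains $\eps\delta\,M\tran_jp$ in expectation.
Meanwhile $s_j$ falls by $\delta/q_j$, so the sum loses $\eps\delta\,M\tran_jd$.
By (\ref{eq:sync}) the gain equals the loss.

By Lemma~\ref{lem:facts}(i), the number of raises is bounded in terms of the starting state.
So, by induction, the expected final value of $\Phi$ is at most its initial value, which is $2\lambda$.
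At the end of the round, $\Phi\ge|p|+|q|=\lambda(\rho+\sigma)\ge2\lambda\sqrt{\rho\sigma}$.
Hence $\E[\sqrt{\rho\sigma}\,]\le1$.
\end{proof}

\section{Full algorithm}\label{sec:full}

The full algorithm repeats rounds until the row total is large or every column is dead.

\algbox{{\bf solve}$(M,\eps,\eta)$}{
\item Set $x,z,y,\yd\gets\mathbf 0$.
\item For $t=0,1,2,\ldots$:
\item \tab Let $P_t$ and $Q_t$ be the current totals, and let $\lambda_t=(1-\eps)^{-t}\,Q_t/(cP_t)$.
\item \tab If $P_t\ge e^{\eps N}$ or $Q_t=0$, return
$x^\star=\dfrac{x}{(1+5\eps)N}$ and $z^\star=\dfrac{z}{(1-5\eps)N}$.
\item \tab Do {\bf round}$(\lambda_t)$.
}

\paragraph{Approximation guarantee.}
Let $T$ be the number of rounds done.
We need two lemmas, both of which hold in every execution.
The first uses the factor $(1-\eps)^{-t}$ in the step size to show that the algorithm stops soon.

\begin{lemma}\label{lem:count}
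Every $y_i$ stays at most $(1+\eps)^2N$. Also $T\le6N+1$, and there are $O((r+c)N)$ raises in all.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:facts}(i), after any round $t$ we have
$(1+\eps)^{y_i}\le3P_t\le 3e^{\eps N}\le e^{\eps(1+\eps)N}$.
Taking logarithms gives the first claim.

Suppose that round $t=6N$ is done.
At its start, $P_t\le e^{\eps N}$, and some column is live, so $Q_t\ge(1-\eps)^N\ge e^{-2\eps N}$.
Also $c\le e^{\eps N}$. So every row has
\[
p_i\ \ge\ \frac{\lambda_t}{P_t}\ \ge\ \frac{e^{6\eps N}Q_t}{cP_t^2}\ \ge\ e^{\eps N}\ \ge\ e^{\sqrt N}\ \ge\ N .
\]
By (\ref{eq:scale}) every column has an entry that is at least 1,
so line 2 of this round leaves every column dead. Hence $T\le 6N+1$.
By Lemma~\ref{lem:facts}(i), the number of raises is at most $(r+c)T+2|y|=O((r+c)N)$.
\end{proof}

The second lemma uses the factor $Q_t/P_t$ to show that the two costs stay close.

\begin{lemma}\label{lem:cost}
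At termination, $|z|-|x|\le6+6\eps|z|$.
\end{lemma}
\begin{proof}
In round $t$, the definition of the step size gives $\lambda_t\,\sigma/\rho=(1-\eps)\lambda_{t+1}$.
Summing Lemma~\ref{lem:facts}(ii) over the rounds,
\[
|z|-|x|\ \le\ 6\sum_{t<T}\big(\lambda_t-(1-\eps)\lambda_{t+1}\big)
\ =\ 6(1-\eps)(\lambda_0-\lambda_T)+6\eps\sum_{t<T}\lambda_t .
\]
Here $\lambda_0=1/r\le1$ and $\lambda_T\ge0$, and $\sum_{t<T}\lambda_t\le|z|$ by Lemma~\ref{lem:facts}(ii).
\end{proof}

It remains to show that the scaled solutions are feasible.
For this the counters must be accurate and the product $P_TQ_T$ must be small.
A single random variable controls both.

\begin{theorem}\label{thm:approx}
With probability at least $1-\eta$, the vectors $x^\star$ and $z^\star$ returned by {\bf solve}
are feasible and satisfy $|x^\star|\ge(1-22\eps)|z^\star|$.
\end{theorem}
\begin{proof}
At termination, let
\[
S=\sum_i(1-\eps)^{y_i}e^{\eps M_ix}\;+\;\sum_j(1+\eps)^{\yd_j}e^{-\eps M\tran_jz}\;+\;\sqrt{P_TQ_T}.
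\]
Each term of the two sums starts at 1, and by (\ref{eq:round}) no raise increases it in conditional expectation.
By Lemma~\ref{lem:potential}, no round increases $\sqrt{P_tQ_t}$ in conditional expectation.
The numbers of raises and rounds are bounded (Lemma~\ref{lem:count}),
so $\E[S]\le r+c+\sqrt{rc}\le2(r+c)$.
By Markov's inequality, with probability at least $1-\eta$ we have $S\le e^{\eps^2N}$.
Suppose so. Then each term of $S$ is at most $e^{\eps^2N}$.

For row $i$, taking the logarithm of its term and using Lemma~\ref{lem:count} gives
\[
M_ix\ \le\ \frac{y_i}{1-\eps}+\eps N\ \le\ \frac{(1+\eps)^2}{1-\eps}N+\eps N\ \le\ (1+5\eps)N .
\]
So $x^\star$ is feasible.

Next, every column has $\yd_j\ge(1-3\eps)N$. This is clear if $j$ is dead.
If $j$ is live, then the algorithm stopped because $P_T\ge e^{\eps N}$.
The last term of $S$ then gives $(1-\eps)^{\yd_j}\le Q_T\le e^{2\eps^2N-\eps N}$,
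so $\yd_j\ge(1-\eps)(1-2\eps)N\ge(1-3\eps)N$.
Taking the logarithm of column $j$'s term now gives
\[
M\tran_jz\ \ge\ \frac{\yd_j}{1+\eps}-\eps N\ \ge\ (1-5\eps)N .
\]
So $z^\star$ is feasible.

Finally, a column with $u_j=1$ shows that $|z|\ge M\tran_jz\ge(1-5\eps)N\ge1/\eps$.
So Lemma~\ref{lem:cost} gives $|x|\ge(1-12\eps)|z|$, and
$|x^\star|/|z^\star|\ge(1-12\eps)(1-5\eps)/(1+5\eps)\ge1-22\eps$.
\end{proof}

\section{Implementation details and running time}\label{sec:time}

\subsection{Sorted input}

First suppose that the non-zeros of each row, and of each column,
are available as a linked list in non-increasing order.

\begin{lemma}\label{lem:time}
Given these lists, {\bf solve} can be implemented to take time $O(n+(r+c)N)$ in every execution.
\end{lemma}
\begin{proof}
To do a raise, walk down the list for the column or row,
stopping at the first entry with $\lfloor\delta M_{ij}+\beta\rfloor=0$.
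The later entries would add nothing to their counters.
When the walk down a row meets an entry of a dead column, unlink the entry from that row's list
instead of updating $\yd_j$.
This does not affect the output, since a dead column stays dead and its counter has no other use.

Every entry visited, except the last in each walk, is unlinked,
or increases some $y_i$, or increases the counter of a live column.
These events happen at most $n$, $(1+\eps)^2rN$, and $cN$ times, respectively.
By Lemma~\ref{lem:count} there are $O((r+c)N)$ walks.

Tabulate the $O(N)$ powers of $1\pm\eps$ that are needed, so that any weight can be computed in constant time.
The walk in line 4 of {\bf round} updates $|p|$ and records the rows for line 5 as it goes.
The remaining work is $O(r+c)$ per round, and there are $O(N)$ rounds.
\end{proof}

\subsection{General input}

Sorting by comparisons would cost $O(n\log n)$.
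Instead we round the entries so that only $O(N)$ values can occur, and then sort them exactly by counting.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $M$ and any $\eps,\eta\in(0,1)$,
takes time $O(n+(r+c)\log(n/\eta)/\eps^2)$ in every execution
and, with probability at least $1-\eta$,
returns feasible packing and covering solutions $x$ and $z$ with $|z|\le(1+\eps)|x|$.
In particular, for $\eta=1/(2rc)$ the time is $O(n+(r+c)\log(n)/\eps^2)$.
\end{theorem}
\begin{proof}
It is enough to achieve $|x|\ge(1-26\eps)|z|$ for $\eps\le1/50$,
since we can then replace $\eps$ by $\eps/52$.

Form $M'$ from $M$ as follows.
Replace the entries below $\eps/c$ by 0, and the entries above $c/\eps$ by $c/\eps$.
Then round each non-zero entry down to the nearest number $2^k(1+h\eps)$
with $k$ and $h$ integers and $0\le h<1/\eps$.
This rounding takes constant time per entry and loses a factor of at most $1+\eps$.
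The whole transformation is monotone and fixes the value 1, so $M'$ satisfies (\ref{eq:scale}).
(It may have zero rows, which the analysis of {\bf solve} allows.)

There are $O(\log(c/\eps)/\eps)=O(N)$ possible pairs $(k,h)$.
So one counting sort of all the entries yields the sorted row and column lists of $M'$ in time $O(n+N)$.
Run {\bf solve} on $M'$. By Lemma~\ref{lem:time}, the total time is as claimed.
By Theorem~\ref{thm:approx}, with probability at least $1-\eta$
we obtain $x$ and $z$ that are feasible for $M'$ and have $|x|\ge(1-22\eps)|z|$.

Since $M'\le M$, the vector $z$ is feasible for $M$.
By feasibility and (\ref{eq:scale}), $|z|\ge1$ and every $x_j\le1$.
If column $j$ of $M$ has an entry above $c/\eps$,
then column $j$ of $M'$ has an entry of at least $c/(2\eps)$, so $x_j\le2\eps/c$.
Set all such $x_j$ to zero. This lowers $|x|$ by at most $2\eps\le2\eps|z|$.
In the other columns $M_{ij}\le(1+\eps)M'_{ij}+\eps/c$, so now $M_ix\le1+2\eps$ for every $i$.
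Thus $x/(1+2\eps)$ is feasible for $M$, and its value is at least
$(1-24\eps)|z|/(1+2\eps)\ge(1-26\eps)|z|$. Return it together with $z$.
\end{proof}

\section{Future directions}

Can rounds of this kind give the same time bound for {\em mixed} packing and covering?
The corresponding question for random coupling is raised in \cite{KY,Y14}.
Our analysis uses the fact that, within a round, the weights driving the dual only grow,
so that line 5 of {\bf round} never has to take anything back.
In a mixed problem the constraint weights move in both directions.

We have not optimized constants or run experiments.
It would be useful to know whether dispensing with the sampling structures also saves time in practice.

\begin{thebibliography}{99}

\bibitem{AO} Z.~Allen-Zhu and L.~Orecchia.
Nearly linear-time packing and covering LP solvers.
{\em Mathematical Programming} 175, 2019. arXiv:1411.1124.

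\bibitem{BGP} J.~P. Bailey, G.~Gidel, and G.~Piliouras.
Finite regret and cycles with fixed step-size via alternating gradient descent-ascent.
In {\em COLT}, 2020.

\bibitem{CQ} C.~Chekuri and K.~Quanrud.
Randomized MWU for positive LPs.
In {\em SODA}, 2018.

\bibitem{DK} J.~Diakonikolas and G.~Kornowski.
Nearly-tight oracle complexity of packing and covering linear programs.
arXiv:2611.30805, 2026.

\bibitem{F} L.~K. Fleischer.
Approximating fractional multicommodity flow independent of the number of commodities.
{\em SIAM Journal on Discrete Mathematics} 13(4), 2000.

\bibitem{GaK} N.~Garg and J.~K\"onemann.
Faster and simpler algorithms for multicommodity flow and other fractional packing problems.
{\em SIAM Journal on Computing} 37(2), 2007.

\bibitem{GK} M.~D. Grigoriadis and L.~G. Khachiyan.
A sublinear-time randomized approximation algorithm for matrix games.
{\em Operations Research Letters} 18(2), 1995.

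\bibitem{KY} C.~Koufogiannakis and N.~E. Young.
A nearly linear-time PTAS for explicit fractional packing and covering linear programs.
{\em Algorithmica} 70(4), 2014. arXiv:0801.1987.

\bibitem{LN} M.~Luby and N.~Nisan.
A parallel approximation algorithm for positive linear programming.
In {\em STOC}, 1993.

\bibitem{MVN} Y.~Matias, J.~S. Vitter, and W.-C. Ni.
Dynamic generation of discrete random variates.
{\em Theory of Computing Systems} 36(4), 2003.

\bibitem{Q} K.~Quanrud.
Nearly linear time approximations for mixed packing and covering problems without data structures or randomization.
In {\em SOSA}, 2020.

\bibitem{WRM} D.~Wang, S.~Rao, and M.~W. Mahoney.
Unified acceleration method for packing and covering problems via diameter reduction.
In {\em ICALP}, 2016.

\bibitem{WTP} A.~Wibisono, M.~Tao, and G.~Piliouras.
Alternating mirror descent for constrained min-max games.
arXiv:2206.04160, 2022.

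\bibitem{Y01} N.~E. Young.
Sequential and parallel algorithms for mixed packing and covering.
In {\em FOCS}, 2001.

\bibitem{Y14} N.~E. Young.
Nearly linear-work algorithms for mixed packing/covering and facility-location linear programs.
arXiv:1407.3015, 2014.

\end{thebibliography}

\end{document}
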